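\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\KKK}{\mathscr{K}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bim}{Bim}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ch}{ch}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
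\newtheorem{example}[theorem]{Example}

\title[Bounded automorphism groups]{Bounded automorphism groups\\ without the K\"ahler assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the automorphism group of a compact complex manifold of non-negative Kodaira dimension with $\chi(\OOO_X)\ne0$ has bounded finite subgroups. The manifold may have any dimension and need not be K\"ahler. We also prove the T-Jordan conjecture for compact complex manifolds with a non-zero Chern number, and determine for which dimensions and Kodaira dimensions the stabilizers of points always have bounded finite subgroups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A group has \emph{bounded finite subgroups} when the orders of its finite subgroups admit a common upper bound. It is \emph{Jordan} when its finite subgroups contain abelian subgroups of uniformly bounded index, and \emph{T-Jordan} when the same is true of its torsion subgroups.

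For the automorphism group of a compact complex manifold $X$, these properties are well understood if $X$ is K\"ahler or belongs to Fujiki's class~$\mathcal C$, see \cite{Kim,MPZ,JM}. Other results cover surfaces \cite{PS-bounded,PS-CCS,Jia}, manifolds with $\varkappa(X)\ge\dim X-2$ \cite{Loginov}, and special families such as parallelizable manifolds~\cite{Golota}; a survey is given in~\cite{LMZ}. In general there is no classification to rely on, and very little is known about the group $\Aut(X)/\Aut^0(X)$.

Our main result is a boundedness theorem for arbitrary compact complex manifolds.

\begin{theorem}[{cf. \cite[Theorem~1.1]{PS-bounded}}]\label{theorem:main}
Let $X$ be a compact complex manifold with $\varkappa(X)\ge0$ and $\chi(\OOO_X)\ne0$. Then $\Aut(X)$ has bounded finite subgroups. Moreover, every torsion subgroup of $\Aut(X)$ is finite.
\end{theorem}

For a minimal surface $S$ with $\varkappa(S)\ge0$ one has $\Bim(S)=\Aut(S)$, and $\chi(\OOO_S)$ can vanish only for tori, bielliptic surfaces, Kodaira surfaces, and surfaces with $\varkappa(S)=1$. So in dimension~$2$ we recover the list of Prokhorov and Shramov \cite[Theorem~1.1]{PS-bounded}.

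For K\"ahler manifolds Theorem~\ref{theorem:main} follows from the work of Fujiki \cite{Fujiki} and Lieberman \cite{Lieberman}: the group of components has bounded finite subgroups, and the hypotheses make $\Aut^0(X)$ trivial. Without the K\"ahler assumption the first of these facts is not known, and the second is false (Example~\ref{example:fields}).

We show instead that an automorphism of large order obeys the localization formula which Kosniowski \cite{Kosniowski}, Lusztig \cite{Lusztig}, and Atiyah and Hirzebruch \cite{AH} found for vector fields and circle actions. Put $\chi_y(X)=\sum_i\chi(X,\Omega^i_X)y^i$.

\begin{proposition}\label{proposition:localization}
Let $X$ be a compact complex manifold, and let $0<\varepsilon<1/2$. There is a constant $N=N(X,\varepsilon)$ such that every automorphism of $X$ of finite order greater than $N$ has a power $h\ne\id$ with the following properties.
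\begin{itemize}
\item[(i)] The eigenvalues of $dh$ at the fixed points of $h$ have the form $e^{2\pi\ii\theta}$ with $|\theta|<\varepsilon$.
\item[(ii)] For a component $F$ of $\Fix(h)$, let $d^+(F)$ and $d^-(F)$ count, with multiplicities, the eigenvalues along $F$ with $\theta>0$ and $\theta<0$, respectively. Then
\[
\chi_y(X)=\sum_F(-y)^{d^+(F)}\chi_y(F)=\sum_F(-y)^{d^-(F)}\chi_y(F).
\]
\end{itemize}
\end{proposition}

The second ingredient also puts no restriction on the Kodaira dimension.

\begin{theorem}\label{theorem:linear}
Let $X$ be a compact complex manifold with a non-zero Chern number. Then $\Aut(X)$ has a finite-dimensional complex representation with torsion-free kernel.
\end{theorem}

\begin{corollary}\label{corollary:T-Jordan}
For such a manifold, $\Aut(X)$ is T-Jordan, and its finitely generated subgroups are virtually torsion-free. In particular, its finitely generated torsion subgroups are finite.
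\end{corollary}

Jia conjectured that $\Aut(X)$ is T-Jordan for every compact complex manifold \cite[Conjecture~1.3]{Jia}. This was known in the class $\mathcal C$ and for most surfaces, see \cite{JM,Jia}. The closest topological result is due to Mundet i Riera \cite{Mundet}, who proved the Jordan property for diffeomorphism groups of compact manifolds with non-zero Euler characteristic.

Prokhorov and Shramov showed that the stabilizer $\Aut(X;P)$ of a point has bounded finite subgroups if $X$ is K\"ahler with $\varkappa(X)\ge0$, or is a surface with $\varkappa(X)=0$. They left open the case of non-K\"ahler surfaces with $\varkappa(X)=1$, see \cite[Proposition~1.3, Remark~1.4, Theorem~1.5]{PS-bounded}. We give the answer in all dimensions.

\begin{theorem}\label{theorem:stabilizers}
Let $n\ge1$ and $0\le k\le n$.
\begin{itemize}
\item[(i)] If $n\le2$ or $k\ge n-1$, then $\Aut(X;P)$ has bounded finite subgroups for every compact complex $n$-fold $X$ with $\varkappa(X)=k$ and every $P\in X$.
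\item[(ii)] In all other cases there is a compact complex $n$-fold $X$ with $\varkappa(X)=k$ and a point $P$ such that $\Aut(X;P)$ contains $(\CC^*)^2$. For $k=0$ one can choose $X$ with trivial canonical bundle.
\end{itemize}
\end{theorem}

In the K\"ahler case any non-zero Chern number could replace $\chi(\OOO_X)$ in Theorem~\ref{theorem:main}. In general no other one can.

\begin{proposition}\label{proposition:Todd}
Let $n\ge3$. A rational linear combination of Chern numbers vanishes on all compact complex $n$-folds with $\varkappa\ge0$ whose automorphism groups have unbounded finite subgroups if and only if it is a multiple of $\chi(\OOO)$.
\end{proposition}

\begin{remark}
We do not settle the Jordan property of $\Aut(X)$ when all Chern numbers of $X$ vanish. Also, our bound depends on the topology of $X$, so we do not obtain Theorem~\ref{theorem:main} for $\Bim(X)$ in dimension at least~$3$.
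\end{remark}

Section~\ref{section:preliminaries} collects the tools. Proposition~\ref{proposition:localization} is established in Section~\ref{section:large}, and Theorem~\ref{theorem:linear} in Section~\ref{section:linear}. They are combined in Section~\ref{section:proof} to give Theorem~\ref{theorem:main}. Sections~\ref{section:stabilizers} and~\ref{section:Chern} deal with Theorem~\ref{theorem:stabilizers} and Proposition~\ref{proposition:Todd}.

\smallskip
Throughout, $X$ is a connected compact complex manifold of dimension $n\ge1$, with canonical bundle $\KKK_X$ and Kodaira dimension $\varkappa(X)$. We write $b$ for the number of simplices in some triangulation of $X$, so that $\sum_i\dim H^i(X,\mathbb F_p)\le b$ for all primes~$p$.

\section{Preliminaries}\label{section:preliminaries}

An automorphism $g$ of finite order is linear in suitable coordinates near each of its fixed points. Thus $\Fix(g)$ is a disjoint union of submanifolds, and $dg$ can be the identity at a fixed point only if $g=\id$. If the order of $g$ is a power of a prime, then $\Fix(g)$ has at most $b$ components by the Smith inequality \cite[Chapter~III]{Bredon}.

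Over a component $F$ of $\Fix(g)$ the bundle $\Omega^1_X$ splits into eigenbundles of $g^*$. Let $x_1,\dots,x_n$ be their Chern roots, and let $\lambda_1,\dots,\lambda_n$ be the corresponding eigenvalues, which are those of $dg$. The indices with $\lambda_j\ne1$ correspond to the conormal bundle of $F$. Denote by $\sigma_i$ the elementary symmetric polynomials. The holomorphic Lefschetz formula, which needs no K\"ahler assumption, reads as follows.

\begin{theorem}[{\cite[Theorem~4.6]{AS}}]\label{theorem:Lefschetz}
Let $g\in\Aut(X)$ have finite order, and let $\mathscr E=\Omega_X^{i_1}\otimes\dots\otimes\Omega_X^{i_r}$. The alternating sum $L(g,\mathscr E)$ of the traces of $g^*$ on the spaces $H^q(X,\mathscr E)$ equals
\[
\sum_F\int_F\frac{\td(F)\prod_{l=1}^r\sigma_{i_l}(\lambda_1e^{x_1},\dots,\lambda_ne^{x_n})}{\prod_{\lambda_j\ne1}(1-\lambda_je^{x_j})}.
\]
\end{theorem}

For $g=\id$ this is the Riemann--Roch theorem. The next lemma uses the idea of stabilizing fixed sets along a chain of subgroups, as in~\cite{Mundet}.

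\begin{lemma}\label{lemma:stable}
For every integer $Q\ge2$ there is a constant $N$ such that every $g\in\Aut(X)$ of finite order greater than $N$ has a power $\gamma\ne\id$ of prime power order with $\Fix(\gamma^u)=\Fix(\gamma)$ for $1\le u\le Q$.
\end{lemma}

\begin{proof}
Choose $r$ with $2^r>Q$, and put $l=(b+1)^{n+1}$ and $N=(Q^{rl})!$. Passing to a power, we may assume that $g$ has order $p^k>Q^{rl}$ with $p$ prime. If $p>Q$, take $\gamma=g$. Otherwise $k>rl$. Consider the sets
\[
Z_j=\Fix\big(g^{p^{jr}}\big),\qquad Z_0\subset Z_1\subset\dots\subset Z_l.
\]
Attach to $Z_j$ the vector $(\nu_n,\dots,\nu_0)$, where $\nu_d\le b$ is the number of its components of dimension $d$.

If $Z_j\ne Z_{j+1}$, let $d$ be the largest dimension of a component of $Z_{j+1}$ that is not a component of $Z_j$. The two sets have the same components of dimension greater than $d$, and $Z_{j+1}$ has more components of dimension~$d$. So the vector increases lexicographically. As there are at most $l$ vectors, $Z_j=Z_{j+1}$ for some $j<l$.

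Put $\gamma=g^{p^{jr}}\ne\id$. A positive integer $u\le Q$ is not divisible by $p^r$, and hence $Z_j\subset\Fix(\gamma^u)\subset Z_{j+1}$.
\end{proof}

\begin{lemma}\label{lemma:roots}
Let $p$ be a prime. The numbers $e^{2\pi\ii\alpha}$, where $\alpha\in\ZZ[1/p]$ and $|\alpha|<1/4$, are linearly independent over $\QQ$.
\end{lemma}

\begin{proof}
Write a relation as $f(\zeta)=0$, where $\zeta$ is a primitive root of unity of order $p^k>1$, and $f\in\QQ[z]$ has degree less than $p^k$. Then
\[
f(z)=f_1(z)\big(1+z^{p^{k-1}}+\dots+z^{(p-1)p^{k-1}}\big),\qquad\deg f_1<p^{k-1}.
\]
So the roots of unity occurring in the relation form a union of cosets of the group of $p$-th roots of unity. A coset sums to zero, and cannot lie in the open right half-plane. Thus $f=0$.
\end{proof}

\begin{lemma}\label{lemma:vanishing}
For a line bundle $\mathscr L$ on $X$ there is a constant $\mu$ such that every non-zero section of $\mathscr L$ vanishes to order at most $\mu$ at every point.
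\end{lemma}

\begin{proof}
The pairs $(P,[s])$ such that $s$ vanishes to order greater than $j$ at $P$ form a closed subset of the compact space $X\times\PP(H^0(X,\mathscr L))$. These subsets decrease with $j$ and have empty intersection, so one of them is empty.
\end{proof}

Finally, we recall three classical facts on linear groups.

\begin{theorem}\label{theorem:classical}
Let $V$ be a finite-dimensional complex vector space.
\begin{itemize}
\item[(i)] The group $\GL(V)$ is T-Jordan \cite[Theorem~36.14]{CR}.
\item[(ii)] Finitely generated subgroups of $\GL(V)$ are virtually torsion-free \cite{Alperin}.
\item[(iii)] A subgroup of $\GL(V)$ of finite exponent $e$ has order at most $e^{\dim V}$ \cite[Theorem~1]{HP}.
\end{itemize}
\end{theorem}

\section{Automorphisms of large order}\label{section:large}

For a circle action the Lefschetz formula is an identity of functions, and one obtains the localization formula by sending the argument to infinity \cite{Kosniowski,Lusztig,AH}. For a single automorphism it is only an equality of numbers. We will use Lemma~\ref{lemma:roots} to turn it into an identity of functions.

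\begin{proof}[Proof of Proposition~\ref{proposition:localization}]
Decreasing $\varepsilon$, we may assume that
\begin{equation}\label{eq:epsilon}
(n^2b+1)\varepsilon<1/4.
\end{equation}
Put $H=\bigoplus_{i,q}H^q(X,\Omega^i_X)$. Choose an integer $M>1/\varepsilon$, and apply Lemma~\ref{lemma:stable} with $Q=M^{nb+\dim H}$. This defines $N$, and for an automorphism of finite order greater than $N$ it gives a power $\gamma$ whose order is a power of a prime $p$.

There are at most $nb+\dim H$ eigenvalues of $\gamma$ on $H$ and on the normal bundles of the components of $\Fix(\gamma)$. By Dirichlet's theorem on simultaneous approximation, there is $1\le u\le Q$ such that their $u$-th powers all have the form $e^{2\pi\ii\theta}$ with $|\theta|\le1/M<\varepsilon$. Put $h=\gamma^u$. Since $\Fix(h)=\Fix(\gamma)\ne X$, we have $h\ne\id$, and (i) holds.

It suffices to prove (ii) for every integer $y$. Let $\Theta\subset(-\varepsilon,\varepsilon)$ be the set of those $\theta$ for which $e^{2\pi\ii\theta}$ is an eigenvalue of $h$ on one of the normal bundles. Then $\Theta\subset\ZZ[1/p]\setminus\{0\}$ and $|\Theta|\le nb$. Theorem~\ref{theorem:Lefschetz} gives
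\begin{equation}\label{eq:Lefschetz}
\sum_iy^iL(h,\Omega_X^i)=\sum_F\int_F\td(F)\prod_{\lambda_j=1}(1+ye^{x_j})\prod_{\lambda_j\ne1}\frac{1+y\lambda_je^{x_j}}{1-\lambda_je^{x_j}}.
\end{equation}
Collecting the eigenvalues of $h$ on $H$, we write the left side as $A(2\pi\ii)$, where
\[
A(s)=\sum_\beta a_\beta e^{s\beta},\qquad a_\beta\in\ZZ,\quad\beta\in\ZZ[1/p],\quad|\beta|<\varepsilon,
\]
and $A(0)=\chi_y(X)$.

On the right side, put $w=1/(1-\lambda)$ and use the expansion
\begin{equation}\label{eq:factor}
\frac{1+y\lambda e^x}{1-\lambda e^x}=-y+(1+y)\,w\sum_{k\ge0}(w-1)^k(e^x-1)^k.
\end{equation}
Introduce one variable $w_\theta$ for each $\theta\in\Theta$. Substituting \eqref{eq:factor} into \eqref{eq:Lefschetz} and integrating, we get a polynomial $R$ in these variables. Its coefficients are rational, being characteristic numbers of the components and their eigenbundles. Its degree is at most $n$, since a component $F$ has $n-\dim F$ normal directions and only the terms with $\sum k\le\dim F$ survive integration. With $w_\theta(s)=1/(1-e^{s\theta})$, equality \eqref{eq:Lefschetz} becomes $A(2\pi\ii)=R(w(2\pi\ii))$.

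Now clear the denominators. The function
\[
D(s)=\big(A(s)-R(w(s))\big)\prod_{\theta\in\Theta}(1-e^{s\theta})^n
\]
is a finite sum $\sum c_\alpha e^{s\alpha}$ over distinct $\alpha\in\ZZ[1/p]$, with $c_\alpha\in\QQ$. By \eqref{eq:epsilon} we have $|\alpha|\le(n|\Theta|+1)\varepsilon<1/4$. Since $D(2\pi\ii)=0$, Lemma~\ref{lemma:roots} shows that all $c_\alpha$ vanish. Therefore
\[
A(s)=R(w(s))\qquad\text{for all real }s\ne0.
\]

As $s\to+\infty$, the function $w_\theta(s)$ tends to $0$ if $\theta>0$, and to $1$ if $\theta<0$. The right side of \eqref{eq:factor} equals $-y$ at $w=0$, and $1$ at $w=1$. By the Riemann--Roch theorem on the components $F$, we get
\[
\lim_{s\to\pm\infty}A(s)=\sum_F(-y)^{d^\pm(F)}\chi_y(F),
\]
the case $s\to-\infty$ being symmetric. A linear combination of real exponentials that is bounded on $\RR$ is constant. Hence both limits equal $A(0)=\chi_y(X)$.
\end{proof}

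\section{Linear representations}\label{section:linear}

The representation in Theorem~\ref{theorem:linear} will be the cohomology of finitely many tensor bundles. Separating fixed components by characteristic classes is a standard device of equivariant cobordism. Here the Smith inequality makes one finite set of bundles work for all automorphisms of prime order.

\begin{proof}[Proof of Theorem~\ref{theorem:linear}]
For $a\in\ZZ_{\ge0}^n$ put $\mathscr E_a=\bigotimes_{i=1}^n(\Omega^i_X)^{\otimes a_i}$. For a polynomial $f=\sum f_az^a\in\CC[z_1,\dots,z_n]$ put $L(g,f)=\sum f_aL(g,\mathscr E_a)$. In particular,
\[
L(\id,f)=\int_Xf(\ch\Omega^1_X,\dots,\ch\Omega^n_X)\td(X).
\]
The subalgebra of $H^*(X,\CC)$ generated by the classes $\ch\Omega_X^i$ contains the power sums $\sum_je^{kx_j}=\sum_mk^m\ch_m(\Omega^1_X)$ for all $k\ge1$. So it contains every $\ch_m(\Omega_X^1)$, and hence every monomial in the Chern classes. Choose $f_0$ that represents a monomial of top degree with non-zero integral. Then $L(\id,f_0)\ne0$. Set
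\[
d=\deg f_0+b(n+1)^2,\qquad V=\bigoplus_{|a|\le d}\ \bigoplus_qH^q(X,\mathscr E_a).
\]
It is enough to check that an automorphism $g$ of prime order acts non-trivially on $V$.

For a component $F$ of $\Fix(g)$, let $q_F\in\CC^n$ have coordinates $\sigma_i(\lambda_1,\dots,\lambda_n)$. Let $q_0$ have coordinates $\sigma_i(1,\dots,1)$. Since $g\ne\id$, we have $q_F\ne q_0$. There are at most $b$ components, so some product $\ell$ of at most $b$ affine linear functions satisfies $\ell(q_0)=1$ and $\ell(q_F)=0$ for all~$F$. Put
\[
f=f_0\cdot\big(1-(1-\ell^{n+1})^{n+1}\big).
\]
Then $\deg f\le d$. The polynomial $f$ vanishes to order greater than $n$ at each $q_F$, and $f-f_0$ vanishes to order greater than $n$ at $q_0$.

In the contribution of $F$ to Theorem~\ref{theorem:Lefschetz}, the polynomial $f$ is evaluated at a tuple of cohomology classes whose part of degree zero is $q_F$. So this contribution vanishes, and $L(g,f)=0$. For the same reason $L(\id,f)=L(\id,f_0)\ne0$. Thus $g$ acts non-trivially on~$V$.
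\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:T-Jordan}]
Torsion subgroups of $\Aut(X)$ embed into $\GL(V)$, and the preimage in $\Aut(X)$ of a torsion-free subgroup of $\GL(V)$ is torsion-free. Apply Theorem~\ref{theorem:classical}(i) and~(ii).
\end{proof}

\section{Proof of the main result}\label{section:proof}

Proposition~\ref{proposition:localization} produces two fixed components that look like the source and the sink of a $\CC^*$-action. A pluricanonical eigenform cannot be compatible with both.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Choose $m\ge1$ with $H^0(X,\KKK_X^{\otimes m})\ne0$, and let $\mu$ be given by Lemma~\ref{lemma:vanishing} for $\KKK_X^{\otimes m}$. Choose $\varepsilon>0$ with $(\mu+mn)\varepsilon<1/2$, and put $N=N(X,\varepsilon)$.

Suppose that some automorphism has finite order greater than $N$. Let $h$ be its power provided by Proposition~\ref{proposition:localization}. Setting $y=0$, we get
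\[
\sum_{d^-(F)=0}\chi(\OOO_F)=\sum_{d^+(F)=0}\chi(\OOO_F)=\chi(\OOO_X)\ne0.
\]
So there are components $F_+$ and $F_-$ of $\Fix(h)$ with $d^-(F_+)=0$ and $d^+(F_-)=0$.

Take a non-zero $\omega\in H^0(X,\KKK_X^{\otimes m})$ with $h^*\omega=c\,\omega$. Near a point of $F_+$ choose coordinates with $h^*z_j=e^{2\pi\ii\theta_j}z_j$, where $0\le\theta_j<\varepsilon$. Not all $\theta_j$ vanish, because $h\ne\id$. The Taylor series of $\omega$ contains a monomial
\[
z_1^{a_1}\cdots z_n^{a_n}(dz_1\wedge\dots\wedge dz_n)^{\otimes m},\qquad\sum a_j\le\mu.
\]
It follows that $c=e^{2\pi\ii\alpha}$, where
\[
0<\alpha=\sum_j(a_j+m)\theta_j<(\mu+mn)\varepsilon<1/2.
\]
Thus $\operatorname{Im}c>0$. The same computation at a point of $F_-$ gives $\operatorname{Im}c<0$, a contradiction.

Hence the exponent of every torsion subgroup $G\subset\Aut(X)$ divides $N!$. Since $\chi(\OOO_X)$ is a linear combination of Chern numbers, Theorem~\ref{theorem:linear} embeds $G$ into $\GL(V)$, where $V$ depends only on $X$. By Theorem~\ref{theorem:classical}(iii) we have $|G|\le(N!)^{\dim V}$.
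\end{proof}

The group $\Aut(X)$ in Theorem~\ref{theorem:main} need not be discrete.

\begin{example}\label{example:fields}
Let $Z\to\PP^1$ be Blanchard's family of two-dimensional tori \cite{Blanchard}, the quotient of the total space of $\OOO(1)^{\oplus2}$ by a lattice $\ZZ^4$ of sections. Let $C$ be the smooth projective curve given by $u^2=f_8(t)$ and $v^2=f_2(t)$, where $f_d$ is a general polynomial of degree $d$. It has genus~$7$, and $t\colon C\to\PP^1$ has degree~$4$.

The canonical bundle of $X'=Z\times_{\PP^1}C$ is the pull-back of the bundle $\KKK_C\otimes t^*\OOO(-2)$ of degree $4$, so $\varkappa(X')=1$. The real torus $\RR^4/\ZZ^4$ acts freely on $X'$ by automorphisms, so $\chi(\OOO_{X'})=0$.

Let $\iota$ act on $C$ by $v\mapsto-v$, and on the fibers by $-1$. It has $4\cdot16$ isolated fixed points, which give terminal singularities of $X'/\iota$. Blowing them up, we get a threefold $X$ with $\varkappa(X)=1$. By Theorem~\ref{theorem:Lefschetz} we have $\chi(\OOO_X)=\frac12(0+64/8)=4$. On the other hand, $v$ is an anti-invariant section of $t^*\OOO(1)$. Hence the translations by $(c_1v,c_2v)$, with $c_i\in\CC$, commute with $\iota$, and $\dim\Aut(X)\ge2$.
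\end{example}

\section{Stabilizers of points}\label{section:stabilizers}

We begin with the positive part of Theorem~\ref{theorem:stabilizers}. Suppose that $\varkappa(X)\ge0$, and let $X\dashrightarrow B$ be the Iitaka map, given by a sufficiently large and divisible pluricanonical system. A canonical resolution of its graph \cite[Theorem~13.2]{BM} gives $\Aut(X)$-equivariant morphisms
\[
\pi\colon\tilde X\to X,\qquad\psi\colon\tilde X\to B.
\]
Let $B^\circ\subset B$ be a smooth dense Zariski open subset over which $\psi$ is a submersion. The fibers over $B^\circ$ are connected, and a very general one has Kodaira dimension $0$, see \cite{Ueno}.

A finite group of automorphisms acting trivially on $B$ acts faithfully on each of these fibers. Indeed, an element fixing a fiber pointwise has trivial differential along it (cf. \cite[Lemma~2.3]{PS-bounded}). The action on the base is controlled by a theorem of Loginov; see also \cite{LS}.

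\begin{theorem}[{\cite[Theorem~1.4]{Loginov}}]\label{theorem:Loginov}
The image of $\Bim(X)$ in $\Aut(B)$ has bounded finite subgroups.
\end{theorem}

Applying Theorem~\ref{theorem:main} to a very general fiber, we obtain at once:

\begin{corollary}
If $\chi(\OOO_F)\ne0$ for a fiber $F$ of $\psi$ over $B^\circ$, then $\Aut(X)$ has bounded finite subgroups.
\end{corollary}

\begin{lemma}\label{lemma:elliptic}
If $\varkappa(X)=n-1$, then $\Aut(X;P)$ has bounded finite subgroups for every $P\in X$.
\end{lemma}

\begin{proof}
The fibers of $\psi$ over $B^\circ$ are curves of genus one; fix one of them, say $F$. By Theorem~\ref{theorem:Loginov} it suffices to bound the finite groups $G\subset\Aut(X;P)$ that act trivially on $B$. After passing to a subgroup of index at most $6$, such a group acts on the fibers by translations. It then embeds into the group of monodromy invariants of $H_1(F,\QQ/\ZZ)$. If some monodromy matrix $A\in\SL_2(\ZZ)$ is not unipotent, we get $|G|\le|\det(A-1)|$.

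Suppose that all monodromy matrices are unipotent. Then they have a common fixed vector, so in a suitable basis the period $\tau$ of the fibers is defined up to adding integers. The bounded holomorphic function $e^{2\pi\ii\tau}$ on the quasi-projective variety $B^\circ$ is constant. So $\tau$ is constant, the monodromy is trivial, and $\psi^{-1}(B^\circ)\to B^\circ$ is a principal bundle under an elliptic curve $E$. Let $\Lambda\subset E$ be the subgroup of elements whose action is induced by elements of $\Aut(X;P)$. It contains $G$, and we will show that it is finite.

Choose a holomorphic map $\delta$ from the unit disc $\Delta$ to $\tilde X$ such that $\pi(\delta(0))=P$, and for $s\ne0$ the point $\delta(s)$ lies over $B^\circ$ and outside the exceptional locus of $\pi$. Resolve the closure in $\tilde X\times_B\Delta$ of the part lying over $\Delta\setminus\{0\}$. This gives an elliptic fibration over $\Delta$ with a section, constant period, and trivial monodromy. By Kodaira's classification of singular fibers \cite[\S\S\,V.7--V.10]{BHPV}, its relatively minimal model is $E\times\Delta$. Therefore the formula
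\[
\varphi(e,s)=\pi(e\cdot\delta(s)),\qquad s\ne0,
\]
defines a $\Lambda$-equivariant meromorphic map $\varphi\colon E\times\Delta\dashrightarrow X$.

The indeterminacy locus of $\varphi$ is a finite $\Lambda$-invariant subset of $E\times\{0\}$. If $\Lambda$ is infinite, this locus is empty. Then $\varphi(\Lambda\times\{0\})=\{P\}$, so $\varphi$ contracts $E\times\{0\}$ to $P$. For small $s$ it maps $E\times\{s\}$ into a coordinate ball, and hence to a point. This contradicts the choice of $\delta$.
\end{proof}

The examples for the negative part come from Mumford's construction of degenerating tori \cite{Mumford}, performed at both ends of $\PP^1$. Compact quotients of this kind are discussed in \cite{Oda}. To the best of our recollection the threefold $Y$ below is essentially due to Ma.~Kato, and we claim no novelty for it.

\begin{lemma}\label{lemma:threefold}
For every smooth compact curve $C$ there is a compact complex threefold $X_C$ and a surjective morphism $\phi\colon X_C\to C$ with connected fibers such that $\KKK_{X_C}\cong\phi^*\KKK_C$, and $(\CC^*)^2$ acts faithfully on $X_C$ with a finite non-empty fixed set.
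\end{lemma}

\begin{proof}
Identify $\ZZ^2$ with $\ZZ[\ii]$, and triangulate the plane by cutting all unit squares along parallel diagonals. The cones over the triangles, placed at heights $1$ and $-1$ in $\RR^3$, form together with their faces a regular fan. Let $W$ be the corresponding toric manifold, and let $x,y,t$ be the coordinates on its open torus $T$. The function $t$ defines a morphism $W\to\PP^1$, and has a simple zero or a simple pole along each toric divisor.

Let $\lambda=k+l\ii\in\ZZ[\ii]$ act by
\[
\gamma_\lambda(x,y,t)=(2^{-l}t^kx,\ 2^kt^ly,\ t).
\]
The monomial part of $\gamma_\lambda$ corresponds to the map $(v,m)\mapsto(v+m\lambda,m)$, which preserves the fan. So this is an action on $W$. Define on $T$ the functions
\[
\rho=\log|x|+\ii\log|y|,\qquad\Phi=\frac{\rho}{\log|t|+\ii\log2}.
\]
Then $\Phi\circ\gamma_\lambda=\Phi+\lambda$.

We claim that a subset of $T$ is relatively compact in $W$ if and only if $\Phi$ is bounded on it. This is clear in the region $1/2\le|t|\le2$. In the region $|t|\le1/2$ we may replace $\Phi$ by $\Psi=\rho/\log|t|$. A triangle with vertices $v_1,v_2,v_3$ at height $1$ gives a chart $\CC^3$, in which $t=z_1z_2z_3$ and $\rho=\sum v_j\log|z_j|$. So the barycentric coordinates of $\Psi$ with respect to this triangle are $\log|z_j|/\log|t|$. If $\Psi$ lies in the triangle, then all $|z_j|\le1$, and a bounded set meets finitely many triangles. Conversely, if all $|z_j|\le r$ with $r\ge1$, then the barycentric coordinates are at least $-\log r/\log2$, so $\Psi$ is bounded. The region $|t|\ge2$ is treated in the same way with $t^{-1}$ in place of $t$. This proves the claim.

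For a relatively compact open set $U\subset W$, the claim shows that $\gamma_\lambda(U)$ meets $U$ for only finitely many $\lambda$. So the action is properly discontinuous, and it is free because $\ZZ[\ii]$ has no torsion. The closure of the preimage of the unit square under $\Phi$ is compact. Its translates cover $T$ and form a locally finite family, so they cover $W$. Hence $Y=W/\ZZ[\ii]$ is a compact complex threefold. The morphism $t\colon Y\to\PP^1$ is a submersion over $\CC^*$, where its fibers are complex tori.

The form $dx\wedge dy\wedge dt/(xyt)$ is invariant, and its divisor is $-t^*(0)-t^*(\infty)$. Thus $\KKK_Y\cong t^*\KKK_{\PP^1}$. The action of $(\CC^*)^2$ on $x$ and $y$ descends to $Y$. In each chart it is the action of the diagonal matrices of determinant~$1$. So it is faithful on $Y$, and its fixed points are the four images of the origins of the charts.

Now take a finite morphism $C\to\PP^1$ unramified over $0$ and $\infty$, and put $X_C=Y\times_{\PP^1}C$. This is a smooth threefold, which inherits the action. The Hurwitz formula gives $\KKK_{X_C}\cong\phi^*\KKK_C$.
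\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:stabilizers}]
If $k=n$, then $\Aut(X)$ is finite by \cite[Corollary~14.3]{Ueno}. The case $k=n-1$ is Lemma~\ref{lemma:elliptic}, and the case $(n,k)=(2,0)$ is \cite[Proposition~1.3]{PS-bounded}. This proves (i).

For (ii), take curves $C_1,\dots,C_{n-2}$, of which $k$ have genus $2$ and the others have genus $1$. By Lemma~\ref{lemma:threefold} the manifold $X_{C_1}\times C_2\times\dots\times C_{n-2}$ has the required properties.
\end{proof}

\section{Chern numbers}\label{section:Chern}

It remains to show that the numerical hypothesis of Theorem~\ref{theorem:main} is the only possible one. Let $\mathscr U_*$ be the rational complex cobordism ring, graded by complex dimension. The linear combinations of Chern numbers of $n$-folds are the linear forms on $\mathscr U_n$. Let $s_n$ be the Chern number given by the $n$-th power sum of the Chern roots of the tangent bundle. By Milnor's theorem, any classes $u_n\in\mathscr U_n$, $n\ge1$, with $s_n(u_n)\ne0$ are polynomial generators of $\mathscr U_*$, see \cite{Stong}.

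\begin{proof}[Proof of Proposition~\ref{proposition:Todd}]
Let $J_n\subset\mathscr U_n$ be the kernel of $\chi(\OOO)$. Let $I_n$ be spanned by the $n$-folds with $\varkappa\ge0$ that admit a non-trivial holomorphic $\CC^*$-action. Theorem~\ref{theorem:main} gives one implication of the proposition, and the inclusion $I_n\subset J_n$. It suffices to prove that $I_n=J_n$ for $n\ge3$.

A smooth hypersurface of degree $d=n+3$ in $\PP^{n+1}$ is of general type and has $s_n=d(n+2-d^n)\ne0$. These hypersurfaces generate $\mathscr U_*$, so $I=\bigoplus I_n$ is an ideal.

For $n\ge2$, blowing up a point adds to the class of an $n$-fold a universal class $u_n\in J_n$. If $\eta$ is the class of the exceptional divisor, the Chern character of the tangent bundle changes by $n(e^{-\eta}-1)+(e^\eta-1)$. Hence $s_n(u_n)=-n-(-1)^n\ne0$. Put $u_1=[\PP^1]$. Then $\mathscr U_*=\QQ[u_1,u_2,\dots]$, and $J_n$ is spanned by the monomials of degree $n$ other than $u_1^n$. For $n\ge3$ each of these monomials is divisible by $u_1u_2$, by $u_2^2$, or by some $u_k$ with $k\ge3$. Blowing up a fixed point in Theorem~\ref{theorem:stabilizers}(ii) shows that $u_k\in I$ for $k\ge3$. So we only need to treat $n=3$ and $n=4$.

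We have $\dim J_3=2$ and $c_1^3(u_3)=-8$. For an elliptic curve $C$ the threefold $X_C$ has $c_1^3=0$, while its Euler characteristic $c_3$ is the number of fixed points, which is positive. Thus $I_3=J_3$.

We have $\dim J_4=4$, and $I_4$ contains the two-dimensional space $u_1J_3$. The latter maps to zero in oriented cobordism, so it is enough to find two classes in $I_4$ that are independent there. Recall that blowing up a submanifold with normal bundle $\mathscr N$ subtracts $[\PP(\mathscr N\oplus\OOO)]$ from the oriented cobordism class.

Take a fourfold from Theorem~\ref{theorem:stabilizers}(ii). Blow up a fixed point, and then an invariant plane in the exceptional divisor. The two differences belong to $I_4$. Up to sign they are oriented cobordant to $\PP^4$ and to the bundle $M=\PP(\OOO(1)\oplus\OOO(-1)\oplus\OOO)$ over $\PP^2$. Both manifolds have signature $1$, and $s_4(\PP^4)=5$. On $M$, the tautological class $\xi$ and the pull-back $\eta$ of the class of a line satisfy $\eta^3=0$ and $\xi^4=\xi^2\eta^2=1$. Therefore
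\[
s_4(M)=\xi^4+(\xi+\eta)^4+(\xi-\eta)^4=15.
\]
The signature and $s_4$ are oriented cobordism invariants, so the two classes are independent, and $I_4=J_4$.
\end{proof}

\end{document}
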